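\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\comaj}{\operatorname{comaj}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Red}{\mathsf{Reduced}}
\newcommand{\Pairs}{\mathsf{Pairs}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}
\title{Bijections and growth processes for principal specializations of Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
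Marberg and Pawlowski expressed the principal specializations of Schubert and Grothendieck polynomials in the classical types as sums over words, and asked for bijective proofs. We give one explicit algorithm that proves all of their formulas and preserves the full monomial weight. We then construct a Markov growth process whose distributions are given by the summands in the Schubert case. The process is defined uniformly, and every Coxeter group of finite rank is a parabolic subgroup of a group to which it applies.
\end{abstract}

\section{Introduction}

Macdonald's identity \cite{Macdonald,FS} writes the specialization $\fS_w(1,q,q^2,\dots)$ of a Schubert polynomial as a sum over the reduced words for $w$. Two constructions explain it combinatorially. Young \cite{Young} found a process that grows a random reduced word one letter at a time, with probabilities given by the summands when $q=1$ and $w$ is dominant. Billey, Holroyd, and Young \cite{BHY} then proved the general identity by a bijection.

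Marberg and Pawlowski \cite{MP} obtained versions of the identity in types B, C, and D, and extended them to Grothendieck polynomials. Their proofs are algebraic, and they left open the problem of finding bijections. In this note we supply such bijections, together with a growth process that is not restricted to the classical types.

We begin with some notation. Fix $n\geq 2$ and write $[k]:=\{1,\dots,k\}$. Let $t_0:=(-1,1)$ and $t_i:=(i,i+1)(-i,-i-1)$ for $i\in[n-1]$. Each type $X$ has an ordered alphabet $\cA_X$, whose letters name the simple generators of a Coxeter group $W_X$:
\begin{itemize}
\item In type A the letters are $1<\dots<n-1$, and $i$ names $(i,i+1)\in S_n$.
\item In type B the letters are $-n+1<\dots<0<\dots<n-1$, and $i$ names $t_{|i|}$.
\item In type C there is one more letter $-0$, which names $t_0$ and satisfies $-1<-0<0$.
\item In type D the letters are the nonzero ones of type B. The letter $-1$ names $t_0t_1t_0$, and every other letter $i$ names $t_{|i|}$.
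\end{itemize}
The \emph{Demazure product} on a Coxeter group is the associative operation $\circ$ with $s\circ s=s$ for simple generators and $v\circ w=vw$ when $\ell(vw)=\ell(v)+\ell(w)$. A word is a \emph{Hecke word} for $w$ if the generators it names have Demazure product $w$. It is \emph{reduced} if its length is $\ell(w)$.

\begin{definition}
For $w\in W_X$, let $\Pairs_X(w)$ be the set of pairs $(a,\mathbf i)$ in which $a=a_1\cdots a_p$ is a Hecke word for $w$ over $\cA_X$ and $\mathbf i=(i_1\leq\dots\leq i_p)$ is a sequence of integers such that
\[
i_k=i_{k+1}\ \Rightarrow\ a_k>a_{k+1}\qquad\text{and}\qquad i_k>0\ \Rightarrow\ a_k\geq i_k .
\]
Put $x_{\mathbf i}:=x_{i_1}\cdots x_{i_p}$ and $\fG^X_w:=\sum_{(a,\mathbf i)\in\Pairs_X(w)}\beta^{p-\ell(w)}x_{\mathbf i}$.
\end{definition}

These are the Grothendieck polynomials of \cite{MP}, which in types B, C, and D come from \cite{KN}. Setting $\beta=0$ gives power series $\fS^X_w$. They are the backstable Schubert polynomials of \cite{LLS} in type A and the Schubert polynomials of Billey and Haiman \cite{BH} in the other types.

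The specialization formulas involve a second ordered alphabet $\cB_X$, a function $e$ on its letters, and an integer $d$. They are as follows, where $k$ ranges over $[n-1]$:
\[
\begin{array}{c|l|l|c}
X&\cB_X&e&d\\ \hline
\mathrm A&1\prec2\prec\cdots&e(k)=k&1\\
\mathrm B&0\prec-1\prec1\prec-2\prec2\prec\cdots&e(k)=k,\text{ and }0\text{ otherwise}&1\\
\mathrm C&-0\prec0\prec-1\prec1\prec-2\prec2\prec\cdots&e(k)=k,\text{ and }0\text{ otherwise}&1\\
\mathrm D&-1'\prec-1\prec-2'\prec-2\prec\cdots&e(-k')=0,\ e(-k)=k,&2\\
&\qquad\cdots\prec1'\prec1\prec2'\prec2\prec\cdots&e(k')=1,\ e(k)=k+1&
\end{array}
\]
A prime does not affect which generator a letter names. For a word $b=b_1\cdots b_p$ set $e(b):=\sum_k e(b_k)$ and $\comaj(b):=\sum_{b_k\prec b_{k+1}}k$.

\begin{theorem}[Marberg and Pawlowski \cite{MP}]\label{mp-thm}
If $w\in W_X$ then, as Laurent series in $q^{-1}$,
\[
\fG^X_w(x_i\mapsto q^{i-1})=\sum_{b=b_1\cdots b_p}\frac{\beta^{p-\ell(w)}\,q^{e(b)+d\comaj(b)}}{(q^d-1)(q^{2d}-1)\cdots(q^{pd}-1)},
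\]
where $b$ runs over the Hecke words for $w$ over $\cB_X$.
\end{theorem}

Since $1/(q^{kd}-1)=\sum_{m\geq1}q^{-kdm}$, our first result is a bijective form of this theorem.

\begin{theorem}\label{bij-thm}
Let $w\in W_X$ and $p\geq0$. The algorithm of Section~\ref{bij-sect} is a bijection from the pairs $(a,\mathbf i)\in\Pairs_X(w)$ of length $p$ to the pairs $(b,\mathbf m)$ in which $b$ is a Hecke word for $w$ over $\cB_X$ of length $p$ and $\mathbf m\in\mathbb Z_{>0}^p$. It satisfies
\[
\sum_{k=1}^p(i_k-1)=e(b)+d\comaj(b)-d\sum_{k=1}^pkm_k .
\]
\end{theorem}

The algorithm uses no cancellation. Its basic operation is a cyclic rotation of intervals of integers.

\begin{example}\label{intro-ex}
In type C with $n=3$, the pair with $a=1,0,-1,-2,1$ and $\mathbf i=(0,0,0,0,1)$ is sent to $b=1,2,0,-1,-2$ and $\mathbf m=(1,1,1,1,1)$. The equation in the theorem reads $-4=3+8-15$.
\end{example}

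Our second result concerns general Coxeter groups. Let $C=(C_{ij})_{i,j\in I}$ have finitely many nonzero entries in each row. We assume that $C$ is either a generalized Cartan matrix or the matrix $(-2\cos(\pi/m_{ij}))$ of a Coxeter system. Write $\alpha_i$ for the coordinate vectors of $\mathbb R^I$. The associated Coxeter group $W=\langle s_i:i\in I\rangle$ acts on $\mathbb R^I$ by
\[
s_iv=v-\Bigl(\sum_jC_{ij}v_j\Bigr)\alpha_i .
\]
The \emph{roots} are the vectors $w\alpha_i$, and $s_\gamma\in W$ denotes the reflection in a root $\gamma$. Call a positive root $\gamma$ a \emph{covering root} of $w$ if $\ell(ws_\gamma)=\ell(w)+1$.

Suppose $(\cB,\prec)$ is a totally ordered set with a finite-to-one surjection onto $I$. We use this map to define $s_b$, $\alpha_b$, and $C_{bc}$ for $b,c\in\cB$.

\begin{definition}
We call $\cB$ a \emph{Macdonald alphabet} if it is equipped with positive real numbers $Q$ and $(z_b)_{b\in\cB}$ such that
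\begin{equation}\label{alph-eq}
(1+Q)z_b+Q\sum_{c\prec b}C_{bc}z_c+\sum_{c\succ b}C_{bc}z_c=0\qquad\text{for all }b\in\cB .
\end{equation}
Let $\Red(w)$ be the set of reduced words for $w\in W$ over $\cB$. For any word $a=a_1\cdots a_p$ put
\[
\wt(a):=\frac{z_{a_1}\cdots z_{a_p}\,Q^{\comaj(a)}}{[1]_Q[2]_Q\cdots[p]_Q},\qquad
M(w):=\sum_{a\in\Red(w)}\wt(a),\qquad
\mu:=\sum_{b\in\cB}z_b\alpha_b,
\]
where $[k]_Q:=1+Q+\dots+Q^{k-1}$. The \emph{Macdonald distribution} on $\Red(w)$ is $\wt/M(w)$.
\end{definition}

Section~\ref{alph-sect} gives such alphabets for the classical groups of infinite rank, with $Q=q^d$ and
\begin{equation}\label{M-eq}
M(w)=(q^d-1)^{\ell(w)}\,\fS^X_w(x_i\mapsto q^{i-1}),
\end{equation}
the right side being read as a rational function of $q$. It also shows that every Coxeter group of finite rank is a standard parabolic subgroup of a group with a Macdonald alphabet.

Let $\lambda$ be a linear function on $\mathbb R^I$ that depends on finitely many coordinates. An \emph{insertion} into $a=a_1\cdots a_p$ is a pair $(g,b)$ with $0\leq g\leq p$ and $b\in\cB$. Its \emph{result}, \emph{root}, and \emph{rate} are
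\[
a^+:=a_1\cdots a_g\,b\,a_{g+1}\cdots a_p,\qquad
\gamma:=s_{a_p}\cdots s_{a_{g+1}}\alpha_b,\qquad
\lambda(\gamma)\wt(a^+).
\]
Only finitely many insertions into $a$ have nonzero rate. Starting from $a\in\Red(w)$, the \emph{growth process} repeats the following steps.
\begin{enumerate}
\item Choose an insertion into $a$ of positive rate, with probability proportional to its rate.
\item If the result is reduced, output it and stop.
\item Otherwise, there is exactly one letter of the result, besides the inserted one, whose deletion leaves a reduced word for $w$. Replace $a$ by that reduced word.
\end{enumerate}

\begin{theorem}\label{growth-thm}
Fix a Macdonald alphabet and an element $w\in W$. Assume that $\lambda(\mu)>0$ and that $\lambda(\gamma)\geq0$ for all covering roots $\gamma$ of $w$. Then the growth process is well defined and stops almost surely. If its input has the Macdonald distribution on $\Red(w)$, then for each covering root $\gamma$ and each $a^+\in\Red(ws_\gamma)$, the output is $a^+$ with probability
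\[
\frac{\lambda(\gamma)\wt(a^+)}{\lambda(\mu)M(w)} .
\]
There are no other outputs. In particular, conditional on the group element that it represents, the output has the Macdonald distribution.
\end{theorem}

The hypotheses hold for all $w$ when $\lambda$ is nonzero and has nonnegative coefficients. We may then iterate from the empty word to get a random saturated chain in Bruhat order, with a Macdonald-distributed reduced word for each of its elements. Running the process never requires the numbers $M(w)$.

Several ingredients are borrowed. The bijection follows the shifting argument in \cite{MP}, and Lemma~\ref{rot-lem} is a bijective form of a commutation relation from \cite[Lem.~4.1]{FS} and \cite[Lem.~3]{KN}. It does not use the transition recursion of \cite{BHY}. Step (3) of the growth process is the bumping idea of Little \cite{Little}, which is also the basis of \cite{Young,BHY}. Lam and Shimozono \cite{LS} carried this idea to Kac--Moody groups, and for $Q=1$ the identity \eqref{chev-eq} below is a form of their duality between strong and weak order. Lemma~\ref{ins-lem} is a vector-valued analogue of Gupta's insertion lemma \cite{Gupta}, which is used in \cite{BHY}.

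Our methods only reach multiplication by Schubert classes of degree one. They fall short of a positive rule for general products in types B, C, and D. In type A such rules were recently found by Lam \cite{Lam} and by Hodges and Yin \cite{HY}.

\section{Bijections in classical types}\label{bij-sect}

This section proves Theorem~\ref{bij-thm}. We write $u\sim v$ if the words $u$ and $v$ have the same Demazure product. This relation is compatible with concatenation. In every type, the letters $1,\dots,n-1$ satisfy the braid and commutation relations of $S_n$.

\subsection{Rotating intervals}

For $K\subseteq[n-1]$, let $K\up$ and $K\dn$ be the words that list $K$ in increasing and decreasing order. Let $\rho_K$ be the permutation of $K$ that acts on each maximal interval $\{l,\dots,r\}\subseteq K$ by
\[
l\mapsto l+1\mapsto\dots\mapsto r\mapsto l .
\]
The \emph{rotation} of a pair $(J,D)$ of subsets of $[n-1]$ is $(J',D'):=(\rho_K(J),\rho_K(D))$, where $K=J\cup D$. Rotation preserves $|J|$, $|D|$, and $J\cup D$. It is therefore invertible.

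\begin{lemma}\label{rot-lem}
If $(J',D')$ is the rotation of $(J,D)$, then $J\up D\dn\sim(D')\dn(J')\up$.
\end{lemma}

\begin{proof}
Letters from different maximal intervals of $K$ commute, so we may assume that $K=\{l,\dots,r\}$. Put $P:=\{k+1:k\in D,\ k<r\}$ and $R:=\{k+1:k\in J,\ k<r\}$. The word $(D')\dn(J')\up$ consists of $P\dn$, then one or two copies of $l$, then $R\up$. It thus suffices to show that $J\up D\dn\sim P\dn\,l\,R\up$.

This is clear if $l=r$. Otherwise let $\epsilon,\delta\in\{0,1\}$ record whether $l\in J$ and whether $l\in D$. They are not both zero. Let $P_1:=P\setminus\{l+1\}$ and $R_1:=R\setminus\{l+1\}$, whose letters commute with $l$. By induction on $r-l$,
\[
J\up D\dn\sim l^{\epsilon}\,P_1\dn\,(l+1)\,R_1\up\,l^{\delta}\sim P_1\dn\,l^{\epsilon}\,(l+1)\,l^{\delta}\,R_1\up .
\]
Now $l^\epsilon(l+1)l^\delta\sim(l+1)^\delta\,l\,(l+1)^\epsilon$: this is an equality of words if $\epsilon+\delta=1$, and the braid relation if $\epsilon=\delta=1$. Substituting gives $P\dn\,l\,R\up$.
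\end{proof}

\subsection{Shifting arrays}

Given a pair $(a,\mathbf i)$, define \emph{row $i$} to consist of the letters $a_k$ with $i_k=i$. Each row is strictly decreasing. It is thus determined by its set $D_i$ of positive letters, its set $Z_i$ of zero letters (among $0$ and $-0$), and the set $N_i$ of absolute values of its negative letters.

In this way the union of the sets $\Pairs_X(w)$ is identified with the set of \emph{arrays}. An array is a family $P=(D_i,Z_i,N_i)_{i\in\mathbb Z}$ describing finitely many letters of $\cA_X$, such that for $i>0$ we have $Z_i=N_i=\varnothing$ and $D_i\subseteq\{i,\dots,n-1\}$. We write $\word(P):=a$ and $x^P:=x_{\mathbf i}$.

An \emph{output} is a triple $O=(Z,E,F)$ in which $Z$ is a set of zero letters of $\cA_X$ and $E,F\subseteq[n-1]$. In type A we require $E=\varnothing$. Let $\word(O)$ list $Z$ followed by the multiset union of $E$ and $F$ in weakly increasing order, and put $x^O:=x_0^{|Z|+|E|}\prod_{k\in F}x_k$.

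\begin{definition}
The \emph{shift} of an array $P$ is the pair $(\widetilde P,O)$ constructed as follows. Start with $J_1:=N_0$. For $k=1,\dots,n-1$ in turn, let $(J'_k,D'_k)$ be the rotation of $(J_k,D_k)$ and put
\[
J_{k+1}:=J'_k\setminus\{k\}\qquad\text{and}\qquad \widetilde D_{k+1}:=D'_k\setminus\{k\}.
\]
The positive rows of $\widetilde P$ are $\widetilde D_1:=D_0$ and the sets $\widetilde D_{k+1}$. For $i\leq0$, row $i$ of $\widetilde P$ is row $i-1$ of $P$. The output is
\[
O:=\bigl(Z_0,\ \{k:k\in J'_k\},\ \{k:k\in D'_k\}\bigr).
\]
\end{definition}

By induction $J_k$, $J'_k$, and $D'_k$ lie in $\{k,\dots,n-1\}$. Hence $\widetilde P$ is an array and $J_n=\widetilde D_n=\varnothing$. Let $\theta$ be the substitution $x_i\mapsto x_{i-1}$.

\begin{lemma}\label{shift-lem}
The shift is a bijection from arrays to pairs consisting of an array and an output. It satisfies $x^P=\theta(x^{\widetilde P})\,x^O$ and
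\begin{equation}\label{shift-eq}
Z_0\,N_0\up\,D_1\dn\cdots D_{n-1}\dn\ \sim\ \widetilde D_2\dn\cdots\widetilde D_n\dn\,\word(O).
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde P$ and $O=(Z,E,F)$ be arbitrary. Start with $J_n=\varnothing$. For $k=n-1,\dots,1$, put $J'_k=J_{k+1}\cup(E\cap\{k\})$ and $D'_k=\widetilde D_{k+1}\cup(F\cap\{k\})$, and undo the rotation to get subsets $J_k,D_k$ of $\{k,\dots,n-1\}$. Take $(\widetilde D_1,Z,J_1)$ as row $0$, and take row $i+1$ of $\widetilde P$ as row $i$ for $i<0$. This inverts each step of the shift.

Rotation preserves cardinalities, so $|N_0|=|E|$ and $|D_k|=|\widetilde D_{k+1}|+|F\cap\{k\}|$. This proves the formula for $x^P$. It also shows that the type A conditions $N_0=\varnothing$ and $E=\varnothing$ correspond.

Let $o_k$ be the word consisting of the copies of $k$ in $\word(O)$. Lemma~\ref{rot-lem} says that
\[
J_k\up D_k\dn\sim\widetilde D_{k+1}\dn\,o_k\,J_{k+1}\up .
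\]
Applying this for $k=1,\dots,n-1$ turns the left side of \eqref{shift-eq} into $Z_0\widetilde D_2\dn o_1\widetilde D_3\dn o_2\cdots\widetilde D_n\dn o_{n-1}$. All letters of $\widetilde D_j$ are at least $j$. So $Z_0$ commutes with $\widetilde D_j$ for $j\geq2$, and $o_k$ commutes with $\widetilde D_j$ for $j\geq k+2$. This gives \eqref{shift-eq}.
\end{proof}

\subsection{Types A, B, and C}

Given an array $P=P_0$, let $(P_{t+1},O_t)$ be the shift of $P_t$ for $t\geq0$. If $P_t$ has no letters in rows below $r$, then $P_{t+1}$ has none in rows below $r+1$, by the formula for $x^P$. Rows $n,n+1,\dots$ are always empty, so $P_t$ is empty for large $t$.

The empty array shifts to the empty array and the empty output. By Lemma~\ref{shift-lem}, the map $P\mapsto(O_0,O_1,\dots)$ is therefore a bijection from arrays to sequences of outputs that are eventually empty, and
\begin{equation}\label{weight-eq}
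x^P=\prod_{t\geq0}\theta^t(x^{O_t}).
\end{equation}
In these three types, row $0$ names the same sequence of generators as $D_0\dn Z_0N_0\up$. Thus \eqref{shift-eq} gives $\word(P_t)\sim\word(P_{t+1})\word(O_t)$, and so
\[
\word(P)\sim\cdots\word(O_2)\word(O_1)\word(O_0).
\]
For $j\leq0$, encode $O_{-j}=(Z,E,F)$ as the subset $B_j:=Z\cup\{-k:k\in E\}\cup F$ of $\cB_X$. Every subset arises from exactly one output. Listed in the order $\prec$, the set $B_j$ names the same sequence of generators as $\word(O_{-j})$.

\subsection{Type D}

Let $u^*$ be the word obtained from $u$ by negating each letter. On generators this is the diagram automorphism exchanging $t_1$ and $t_0t_1t_0$, so it respects $\sim$. Let $P^*$ be the array obtained from $P$ by interchanging the letters $1$ and $-1$ in every row $i\leq0$. This is an involution that preserves $x^P$.

Now let $(P_{t+1},O_t)$ be the shift of $P_t^*$, starting from $P_0=P$. As before, $P\mapsto(O_0,O_1,\dots)$ is a bijection onto the eventually empty sequences, and \eqref{weight-eq} holds.

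\begin{lemma}
We have $\word(P_t)\sim\word(P_{t+1})^*\word(O_t)$.
\end{lemma}

\begin{proof}
Let $D_i$ and $N_i$ describe the rows of $P_t^*$, and let $u$ be the word formed by its negative rows. The letters $1$ and $-1$ commute, while $k$ and $-k$ name the same generator for $k\geq2$. Hence each nonpositive row of $P_t$ is equivalent to the negation of that row of $P_t^*$, and
\[
\word(P_t)\sim u^*\,(D_0\dn)^*\,N_0\up\,D_1\dn\cdots D_{n-1}\dn .
\]
Apply \eqref{shift-eq}, and note that $\widetilde D_k\dn\sim(\widetilde D_k\dn)^*$ for $k\geq2$.
\end{proof}

It follows that
\[
\word(P)\sim\cdots\word(O_3)^*\word(O_2)\word(O_1)^*\word(O_0).
\]
For $j\leq0$, write $O_{1-2j}=(\varnothing,E,F)$ and $O_{-2j}=(\varnothing,G,H)$, and encode the two outputs as
\[
B_j:=\{-k':k\in E\}\cup\{-k:k\in F\}\cup\{k':k\in G\}\cup H\subseteq\cB_{\mathrm D}.
\]
Every subset arises from exactly one pair of outputs. Listed in the order $\prec$, the set $B_j$ names the same sequence of generators as $\word(O_{1-2j})^*\word(O_{-2j})$.

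\subsection{Weights}

In any type, let $b$ be the word obtained by listing $\dots,B_{-1},B_0$ in turn, each in the order $\prec$. Let $j_k$ be the index of the set that contributes $b_k$.

\begin{proposition}\label{multi-prop}
The map $(a,\mathbf i)\mapsto(b,\mathbf j)$ is a length-preserving bijection from $\Pairs_X(w)$ to the set of pairs in which $b=b_1\cdots b_p$ is a Hecke word for $w$ over $\cB_X$ and $j_1\leq\dots\leq j_p\leq0$ are integers with $j_k<j_{k+1}$ unless $b_k\prec b_{k+1}$. Moreover
\[
x_{\mathbf i}=\prod_{k=1}^px_{d(j_k-1)+1+e(b_k)} .
\]
\end{proposition}

\begin{proof}
The pairs $(b,\mathbf j)$, as $w$ varies, encode exactly the sequences $(B_j)_{j\leq0}$ of subsets of $\cB_X$ with finitely many nonempty terms. We have shown that arrays are in bijection with these sequences and that $a\sim b$. When $d=1$, a letter $c\in B_j$ contributes $x_{j+e(c)}$ to \eqref{weight-eq}. In type D, the letters $-k'$, $-k$, $k'$, and $k$ of $B_j$ contribute $x_{2j-1}$, $x_{2j-1+k}$, $x_{2j}$, and $x_{2j+k}$. This gives the formula for $x_{\mathbf i}$, and comparing degrees shows that length is preserved.
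\end{proof}

\begin{proof}[Proof of Theorem~\ref{bij-thm}]
The case $p=0$ is trivial. Otherwise apply Proposition~\ref{multi-prop}. Let $\epsilon_k=1$ if $k<p$ and $b_k\prec b_{k+1}$, and let $\epsilon_k=0$ otherwise. Put $j_{p+1}:=1$ and
\[
m_k:=j_{k+1}-j_k+\epsilon_k\qquad\text{for }k\in[p].
\]
For fixed $b$, the conditions on $\mathbf j$ say precisely that every $m_k$ is positive, so $\mathbf j\mapsto\mathbf m$ is a bijection onto $\mathbb Z_{>0}^p$. Finally $\sum_kkm_k=\sum_k(1-j_k)+\comaj(b)$, while $\sum_k(i_k-1)=e(b)+d\sum_k(j_k-1)$.
\end{proof}

\begin{example}
The array in Example~\ref{intro-ex} has $D_0=\{1\}$, $Z_0=\{0\}$, $N_0=\{1,2\}$, and $D_1=\{1\}$. The first rotation sends $(\{1,2\},\{1\})$ to $(\{1,2\},\{2\})$, and the second fixes $(\{2\},\varnothing)$. So $B_0=\{0,-1,-2\}$, and $P_1$ has $D_1=\{1\}$ and $D_2=\{2\}$. One more shift empties the array and gives $B_{-1}=\{1,2\}$. Hence $b=1,2,0,-1,-2$ and $\mathbf j=(-1,-1,0,0,0)$.
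\end{example}

\section{Growth processes in Coxeter groups}

We now prove Theorem~\ref{growth-thm} and construct Macdonald alphabets. The standard facts that we use about roots and the strong exchange property can be found in \cite[Chs.~1 and 4]{BB} and \cite[Ch.~3]{Kac}.

\subsection{Inserting a letter}

Fix a Macdonald alphabet. For $b\in\cB$ define
\[
\mu_b^-:=Q\sum_{c\prec b}z_c\alpha_c+\sum_{c\succeq b}z_c\alpha_c
\qquad\text{and}\qquad
\mu_b^+:=Q\sum_{c\preceq b}z_c\alpha_c+\sum_{c\succ b}z_c\alpha_c .
\]
Equation \eqref{alph-eq} says that $\sum_jC_{bj}(\mu_b^-)_j=(1-Q)z_b$, or equivalently that
\begin{equation}\label{reflect-eq}
s_b\mu_b^-=\mu_b^+ .
\end{equation}

\begin{lemma}\label{ins-lem}
For any word $a$, the rates of the insertions into $a$ sum to $\lambda(\mu)\wt(a)$.
\end{lemma}

\begin{proof}
This is clear for the empty word, so let $a=a_1\cdots a_p$ with $p\geq1$. Let $\delta(g,c)$ be the increase in $\comaj$ caused by the insertion $(g,c)$. Put
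\[
\sigma_g:=\sum_{c\in\cB}Q^{\delta(g,c)}z_c\alpha_c\qquad\text{and}\qquad v_g:=s_{a_p}\cdots s_{a_{g+1}} .
\]
It suffices to show that $\sum_{g=0}^pv_g\sigma_g=[p+1]_Q\,\mu$.

Let $r_g$ be the number of indices $k$ with $g<k<p$ and $a_k\prec a_{k+1}$. Suppose that $0<g<p$, and write $x=a_g$ and $y=a_{g+1}$. The values of $\delta(g,c)-r_g$ are
\[
\begin{cases}1&c\preceq x\\ g+1&x\prec c\prec y\\ 0&c\succeq y\end{cases}\quad\text{if }x\prec y,
\qquad\qquad
\begin{cases}g+1&c\prec y\\ 0&y\preceq c\preceq x\\ g&c\succ x\end{cases}\quad\text{if }x\succeq y .
\]
We have $r_{g-1}=r_g+1$ in the first case and $r_{g-1}=r_g$ in the second. Using $[g+1]_Q-Q[g]_Q=1$ and $[g+1]_Q-[g]_Q=Q^g$ to compare the coefficients of each $z_c\alpha_c$, we get in both cases
\[
\sigma_g=Q^{r_g}[g+1]_Q\,\mu^-_{a_{g+1}}-Q^{r_{g-1}}[g]_Q\,\mu^+_{a_g}.
\]
At the left end, $\delta(0,c)$ is $r_0+1$ if $c\prec a_1$ and $r_0$ otherwise. At the right end, $\delta(p,c)$ is $p$ if $c\succ a_p$ and $0$ otherwise. As $r_{p-1}=0$, this gives
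\[
\sigma_0=Q^{r_0}\mu^-_{a_1}\qquad\text{and}\qquad\sigma_p=[p+1]_Q\,\mu-Q^{r_{p-1}}[p]_Q\,\mu^+_{a_p}.
\]
Since $v_{g-1}=v_gs_{a_g}$, equation \eqref{reflect-eq} gives $v_{g-1}\mu^-_{a_g}=v_g\mu^+_{a_g}$ for $g\in[p]$. The sum $\sum_gv_g\sigma_g$ therefore telescopes to $[p+1]_Q\,\mu$.
\end{proof}

\subsection{Bumping}

Fix $w\in W$. An insertion into some $a\in\Red(w)$ amounts to a word of length $\ell(w)+1$ with a marked letter whose deletion leaves a word with product $w$. The next lemma is the usual mechanism behind Little's algorithm \cite{Little,LS}. We include a proof in order to record the signs.

\begin{lemma}\label{bump-lem}
Consider the insertions into all reduced words for $w$.
\begin{enumerate}
\item[(a)] If an insertion with root $\gamma$ has a reduced result, then $\gamma$ is a covering root of $w$ and the result lies in $\Red(ws_\gamma)$. Each such reduced word is the result of exactly one insertion.
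\item[(b)] A result that is not reduced comes from exactly two insertions, and their roots are opposite.
\end{enumerate}
\end{lemma}

\begin{proof}
For a word $u=u_1\cdots u_r$, define the root at position $k$ to be $\gamma_k:=s_{u_r}\cdots s_{u_{k+1}}\alpha_{u_k}$. Deleting position $k$ multiplies the product of $u$ on the right by $s_{\gamma_k}$. It leaves the roots at later positions unchanged and applies $s_{\gamma_k}$ to those at earlier positions. In a reduced word the roots are positive and distinct.

Let $u$ be the result of an insertion into $a$, with marked position $k$ and root $\gamma=\gamma_k$. Then $u$ has product $ws_\gamma$, and the positions whose deletion leaves product $w$ are those with root $\pm\gamma$. Part (a) follows from this and the strong exchange property.

If $u$ is not reduced then $\ell(ws_\gamma)<\ell(w)$, so exactly one position of $a$ has root $\gamma$. Since $s_\gamma$ preserves $\{\gamma,-\gamma\}$, exactly one position of $u$ other than $k$ has root $\pm\gamma$. Call the two positions $l<l'$. Deleting $l$ leaves a reduced word, so $\gamma_{l'}$ is positive. Deleting $l'$ also leaves a reduced word, so $s_\gamma\gamma_l=-\gamma_l$ is positive. Hence $\gamma_l=-\gamma_{l'}$.
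\end{proof}

Sum Lemma~\ref{ins-lem} over $a\in\Red(w)$. The insertions in part (b) cancel in pairs, and we get
\begin{equation}\label{chev-eq}
\lambda(\mu)M(w)=\sum_{\gamma}\lambda(\gamma)M(ws_\gamma),
\end{equation}
where $\gamma$ runs over the covering roots of $w$. Thus $M$ satisfies the Chevalley formula. The growth process realizes this cancellation as a random walk.

\begin{proof}[Proof of Theorem~\ref{growth-thm}]
Write $\kappa:=\lambda(\mu)$. For $a\in\Red(w)$, let $f(a)$ be the sum of the positive rates of insertions into $a$, and let $-h(a)$ be the sum of the negative ones. By Lemma~\ref{ins-lem},
\[
f(a)=\kappa\wt(a)+h(a)>0 .
\]
So step (1) is always possible. Step (3) is well defined by Lemma~\ref{bump-lem}(b).

Let $K(a,a')$ be the probability that one round starting from $a$ does not stop and ends at $a'$. Regard $f$, $h$, and $\wt$ as row vectors indexed by the finite set $\Red(w)$. By Lemma~\ref{bump-lem}(a) and the hypothesis on $\lambda$, no insertion of negative rate has a reduced result. Lemma~\ref{bump-lem}(b) therefore matches the insertions of negative rate into $a'$ with the insertions of positive rate that lead to $a'$, and matched insertions have opposite rates. Hence $h=fK$, and for each $t\geq1$,
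\[
f=\kappa\wt\cdot(1+K+\dots+K^{t-1})+fK^t .
\]
All terms are nonnegative and every entry of $\kappa\wt$ is positive. So $\sum_tK^t$ converges and $K^t\to0$. It follows that the process stops almost surely and that $f=\kappa\wt\cdot\sum_{t\geq0}K^t$.

If the input has distribution $\wt/M(w)$, then the expected number of rounds that start from $a$ is $f(a)/(\kappa M(w))$. In each such round, a given insertion of rate $r>0$ is chosen with probability $r/f(a)$. If its result is reduced, the process therefore ends with this insertion with probability $r/(\kappa M(w))$. Lemma~\ref{bump-lem}(a) completes the proof.
\end{proof}

\subsection{Macdonald alphabets}\label{alph-sect}

Fix $q>0$ and put $y_k:=1+q^k$. The sequences $y_k$, $q^k$, and $[k]_q$ all satisfy
\begin{equation}\label{rec-eq}
(1+q)u_k=qu_{k-1}+u_{k+1}.
\end{equation}
In the next statement the classical groups have infinite rank, and $C_{ij}=-1$ for adjacent nodes unless another value is given.

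\begin{proposition}
The following are Macdonald alphabets.
\begin{itemize}
\item[(A)] The positive integers with $z_k=[k]_q$, or all integers with $z_k=q^k$. Here $Q=q$.
\item[(B)] The nonnegative integers with $C_{10}=-2$, $z_0=1$, $z_k=y_k$ for $k>0$, and $Q=q$.
\item[(C)] The nonnegative integers with $C_{01}=-2$, $z_k=y_k$, and $Q=q$.
\item[(D)] The letters $-1\prec-2\prec\cdots\prec1\prec2\prec\cdots$, naming generators as in the introduction, with $z_{-k}=y_k$ and $z_k=qy_k$ for $k>0$, and $Q=q^2$.
\end{itemize}
\end{proposition}

\begin{proof}
In the first three cases \eqref{alph-eq} is an instance of \eqref{rec-eq}, except at the letter $0$ in types B and C. There it reads $1+q=y_1$ and $(1+q)y_0=2y_1$.

In type D we have $C_{k,-k}=C_{-k,k}=2$ for $k\geq2$. The left side of \eqref{alph-eq} at $b=-k$ is then
\[
(1+q^2)y_k-q^2y_{k-1}-y_{k+1}+q(2y_k-y_{k-1}-y_{k+1})=(1+q)\bigl((1+q)y_k-qy_{k-1}-y_{k+1}\bigr),
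\]
which vanishes. At $b=-1$ it is $(1+q^2)y_1-(1+q)y_2=0$. For every $k\geq1$, its value at $b=k$ is $q$ times its value at $b=-k$.
\end{proof}

The first alphabet in (A) gives the summands of Macdonald's original identity. The others satisfy \eqref{M-eq}. To see this, set $\beta=0$ in Theorem~\ref{mp-thm} and sum over the signs of the letters in types B and C, or over the primes in type D. These choices do not affect $\comaj$, because adjacent letters of a reduced word name different generators. When $q=1$, the Macdonald distribution in types B and C is uniform on ordinary reduced words.

\begin{example}
In type C let $a=0$ and $\lambda(v)=v_0$, so that $\wt(a)=\lambda(\mu)=2$. Three insertions have nonzero rate. Inserting $1$ on the left has root $\alpha_1+2\alpha_0$ and rate $4$. Inserting $0$ on the right or on the left has rate $4/(1+q)$ or $-4/(1+q)$. The rates sum to $4=\lambda(\mu)\wt(a)$, and the process outputs the word $1,0$ almost surely.
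\end{example}

Finally we treat the remaining types, including the noncrystallographic ones.

\begin{proposition}
Every Coxeter group of finite rank is a standard parabolic subgroup of a Coxeter group with a Macdonald alphabet.
\end{proposition}

\begin{proof}
We may assume that the rank is positive. Enlarge the matrix $(-2\cos(\pi/m_{ij}))$ by one index, with all new off-diagonal entries equal to $-2$. Let $\cB$ be the enlarged index set, in any order. Define a matrix $A(Q)$ with zero diagonal by $A(Q)_{bc}=-QC_{bc}$ for $c\prec b$ and $A(Q)_{bc}=-C_{bc}$ for $c\succ b$. Then \eqref{alph-eq} says that $A(Q)z=(1+Q)z$.

This matrix is nonnegative and irreducible. Its spectral radius $\varrho(Q)$ is continuous in $Q$, and the new entries ensure that $\varrho(1)\geq2$. As $Q\to\infty$, the matrix $A(Q)/Q$ tends to a strictly triangular one, so $\varrho(Q)/Q\to0$. Thus $\varrho(Q)=1+Q$ for some $Q\geq1$, and the Perron--Frobenius theorem provides a positive eigenvector $z$.
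\end{proof}

\end{document}
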